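\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amsfonts}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{coroll}{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\ceil}[1]{\lceil #1\rceil}

\title[Large deviations for $X+Y\to 2X$: a short proof]{A short proof of the large deviations principle for the front of $X+Y\to 2X$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the reaction $X+Y\to 2X$ on $\Z$ with diffusing $X$ particles and motionless $Y$ particles. B\'erard and Ram\'{\i}rez proved that its front obeys a large deviations principle, whose rate function vanishes exactly at the velocities not exceeding the typical one. We give a short, self-contained proof of their theorem, for the same initial conditions. The regeneration times and the biased model of the original argument are replaced by one recursive inequality for the Laplace transform of the hitting times.
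\end{abstract}

\maketitle

\section{Introduction}

The $X+Y\to 2X$ process, also called the stochastic combustion model or the continuous time frog model, is the following particle system on $\Z$. Fix an integer $a\ge1$. At time zero there are $a$ particles of type $Y$ at each site $x\ge1$, and $\eta(x)$ particles of type $X$ at each site $x\le0$, where $\eta$ is not identically zero. The $X$ particles perform independent simple symmetric random walks of total jump rate $2$. A $Y$ particle stays put until an $X$ particle arrives at its site, and then becomes an $X$ particle. The \emph{front} $r_t$ is the largest positive site reached by an $X$ particle by time $t$, or $0$ if there is none.

Ram\'{\i}rez and Sidoravicius \cite{RS} showed that the front has an asymptotic velocity $v$; see Alves, Machado and Popov \cite{AMP} for discrete time. Comets, Quastel and Ram\'{\i}rez \cite{CQR} treated more general initial conditions and obtained a central limit theorem from a renewal structure. B\'erard and Ram\'{\i}rez \cite{BR} then established the large deviations principle under the following hypothesis.

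\medskip
\noindent\textbf{Assumption (G).} For every $\theta>0$, the sum $f_\theta:=\sum_{x\le0}\eta(x)e^{\theta x}$ is finite.
\medskip

Our purpose is to give a short proof of their main result \cite[Theorem~1]{BR}. The law of large numbers is part of the statement below, since we prove it along the way.

\begin{theorem}[B\'erard and Ram\'{\i}rez]\label{t:ldp}
There are $v\in(0,\infty)$ and a continuous convex function $I:[0,\infty)\to[0,\infty)$, depending only on $a$, with the following properties. The function $I$ vanishes on $[0,v]$, and is positive and strictly increasing on $(v,\infty)$. If $\eta$ satisfies \textbf{(G)}, then $r_t/t\to v$ almost surely, and
\[
\limsup_{t\to\infty}\frac1t\log\P\Big(\frac{r_t}t\in F\Big)\le-\inf_F I,
\qquad
\liminf_{t\to\infty}\frac1t\log\P\Big(\frac{r_t}t\in O\Big)\ge-\inf_O I
\]
for every closed subset $F$ and every open subset $O$ of $[0,\infty)$.
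\end{theorem}

The main difficulty is to show that $I(b)>0$ for every $b>v$. The regeneration times of \cite{CQR} have polynomial tails, so they do not give this directly. In \cite{BR} the walks are therefore given a small drift. The renewal estimates are then redone twice: once to get exponential moments for each positive drift, and once to get second moments uniformly in the drift, which shows that the velocity is continuous at zero drift. This occupies most of that paper, and we know of no other proof of Theorem~\ref{t:ldp}.

Later work concerns discrete time. Kubota \cite{Ku} obtained stretched exponential speedup bounds in dimensions $d\ge2$. Can, Kubota and Nakajima found the exact slowdown asymptotics for $d=1$ in \cite{CKN1} and for $d\ge2$ in \cite{CKN2}, where they also announce work on speedup. Neither those results nor the further estimates in \cite[Theorems~2 and~3]{BR} are used or reproved here.

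Our treatment of speedup goes as follows. The hitting time of a site is the least cost of a chain of particles, each waking the next. We cut the best chain where it enters the last $m$ sites, and take Laplace transforms with parameter $1/m$. If the chain lands within distance $m^{2/3}$ of the left end of this block, crossing the block contributes an independent factor. This factor tends to $e^{-1/v}$ by the law of large numbers, and no rate of convergence is needed. Otherwise a single walk has covered the distance $m^{2/3}$, which contributes a factor of about $e^{-m^{1/6}}$. Fixing one large $m$, we get exponential decay by induction.

Deducing an exponential lower tail from one large block is a classical idea in first passage percolation, due to Grimmett and Kesten \cite{GK,Ke}. As Kubota observes in \cite{Ku}, the long steps of a chain are the obstacle to using it for the frog model; the dichotomy above deals with them on $\Z$. The description by chains and its subadditivity come from \cite{AMP,RS}, and the use of several neighbouring sites to gain integrability appears in \cite{CQR}. From \cite{BR} we keep the construction of the rate function by supermultiplicativity, the union bound over initial particles, and the passage from tail estimates to the full principle. Convexity lets us sum that union bound in one line, with no truncation. For slowdown we hold back the particles of a short interval, a crude form of the mechanism in \cite{BR,CKN1}. Apart from textbook facts on the simple random walk, the only result we quote is Kingman's subadditive ergodic theorem.

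Section~\ref{s:construction} sets up the hitting times and defines $v$. Section~\ref{s:ldp} derives Theorem~\ref{t:ldp} from a speedup estimate and a slowdown estimate. These are proved in Sections~\ref{s:speedup} and~\ref{s:slowdown}, using Section~\ref{s:construction} only.

\section{Construction and first properties}\label{s:construction}

\subsection{The process}

Attach to each $x\in\Z$ a sequence of simple symmetric random walks of total jump rate $2$ started at $x$, labelled $(x,i)$ with $i\ge1$. All the walks are independent. For $y>x$, let $\sigma_{x,i}(y)$ be the time at which the walk $(x,i)$ first hits $y$. It is almost surely finite, and increasing in $y$.

Write $\sigma_d:=\sigma_{0,1}(d)$ for $d\ge1$, let $\zeta$ be the walk $(0,1)$, and put $\psi(\theta):=2(\cosh\theta-1)$, so that $\psi(\theta)\sim\theta^2$ as $\theta\to0$. For $\theta>0$, stopping the martingale $e^{\theta\zeta_t-\psi(\theta)t}$ gives
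\begin{equation}\label{e:rw1}
\E e^{-\psi(\theta)\sigma_d}=e^{-\theta d},
\qquad\text{hence}\qquad
\P(\sigma_d\le t)\le e^{\psi(\theta)t-\theta d}.
\end{equation}
For fixed $d$, the reflection principle and the local limit theorem give
\begin{equation}\label{e:rw2}
\P(\sigma_d>t)=\P(-d\le\zeta_t<d)\sim d/\sqrt{\pi t}\qquad(t\to\infty).
\end{equation}

From now on $\eta$ satisfies \textbf{(G)}. The \emph{particles} are the labels $(x,i)$ with $x\le0$ and $i\le\eta(x)$, or with $x\ge1$ and $i\le a$. Let $H(n)$ be the time at which the front reaches $n\ge1$, and set $H(x):=0$ for $x\le0$. The particle $(x,i)$ starts to follow its walk at time $H(x)$. Since jumps are to nearest neighbours, sites are reached in order, and the first visitor of $n$ comes from its left. Thus, for $n\ge1$, we have $\{r_t\ge n\}=\{H(n)\le t\}$ and
\begin{equation}\label{e:H}
H(n)=\min\{H(x)+\sigma_{x,i}(n):\ (x,i)\text{ is a particle},\ x<n\}.
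\end{equation}
This recursion constructs the process. The minimum is attained: by \eqref{e:rw1}, \textbf{(G)} and the Borel--Cantelli lemma, only finitely many of the initial $X$ particles hit $1$ in any bounded time interval.

\subsection{Hitting times}

For $x<y$, let $\tau(x,y):=\min_{i\le a}\sigma_{x,i}(y)$. By \eqref{e:rw1},
\begin{equation}\label{e:tau}
\E e^{-\psi(\theta)\tau(x,y)}\le a\,e^{-\theta(y-x)}.
\end{equation}
A \emph{chain} from $x$ to $y$ is a sequence of integers $x=x_0<\dots<x_k=y$, and its \emph{cost} is $\sum_{j<k}\tau(x_j,x_{j+1})$. Let $T(x,y)$ be the least cost of such a chain, with $T(x,x)=0$.

The family $T$ does not involve $\eta$, and its law is translation invariant. Moreover, $T(x,y)$ depends only on the walks attached to sites of $[x,y)$, and $H(n)$ only on those attached to sites of $(-\infty,n)$. This is the source of the independence used below.

\begin{lemma}\label{l:basic}
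The hitting times have the following properties.
\begin{itemize}
\item[(i)] $T(x,y)\le T(x,z)\le T(x,y)+T(y,z)$ for $x\le y\le z$.
\item[(ii)] $H(n)\le H(k)+T(k,n)$ for $1\le k\le n$.
\item[(iii)] $\P(H(n)\le t)\le\sum_{x\le0}\eta(x)\,\P(T(0,n-x)\le t)$ for $n\ge1$.
\end{itemize}
\end{lemma}

\begin{proof}
For the first inequality in (i), stop a chain from $x$ to $z$ at its first point in $[y,z]$, and replace that point by $y$. This does not increase the cost. For the second, concatenate chains. For (ii), use $H(y)\le H(x)+\tau(x,y)$, valid for $1\le x<y$ by \eqref{e:H}, along a best chain from $k$ to $n$.

Iterating \eqref{e:H} until a nonpositive site appears, we get
\[
H(n)=\min_{x\le0,\ i\le\eta(x)}H_{x,i}(n),
\qquad
H_{x,i}(n):=\min_{1\le y\le n}\big[\sigma_{x,i}(y)+T(y,n)\big].
\]
Each $H_{x,i}(n)$ has the law of $H_{x,1}(n)$, and $H_{x,1}(n)\ge T(x,n)$. The union bound gives (iii).
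\end{proof}

We use Kingman's theorem \cite{Ki} in the following form. Let $S(u,w)$, for integers $0\le u<w$, be nonnegative random variables such that $\E S(0,1)<\infty$ and $S(u,z)\le S(u,w)+S(w,z)$ for $u<w<z$. Suppose that $S(u+1,w+1)=S(u,w)\circ\vartheta$ for an ergodic measure preserving map $\vartheta$. Then $S(0,n)/n$ converges almost surely to a finite constant.

\begin{lemma}\label{l:lln}
There is $\mu\in(0,\infty)$ such that $T(0,n)/n\to\mu$ almost surely.
\end{lemma}

\begin{proof}
As $T(0,1)$ need not be integrable, we apply Kingman's theorem to
\[
S(u,w):=\min_{u-2\le x\le u}T(x,w),
\]
with $\vartheta$ the spatial shift of the walks. By \eqref{e:rw2},
\[
\P(S(0,1)>t)\le\P(\sigma_1>t)\,\P(\sigma_2>t)\,\P(\sigma_3>t)=O(t^{-3/2}),
\]
so $\E S(0,1)<\infty$. For $u<w<z$, pick $x\in[w-2,w]$ with $S(w,z)=T(x,z)$. If $x\le u$, then $x\in[u-2,u]$, so $S(u,z)\le S(w,z)$. If $x>u$, Lemma~\ref{l:basic}(i) gives $S(u,z)\le S(u,x)+T(x,z)\le S(u,w)+S(w,z)$. Hence $S(0,n)/n$, and by translation $S(2,n)/n$, converge almost surely to a finite constant $\mu$. So does $T(0,n)/n$, because $S(2,n)\le T(0,n)\le T(0,2)+S(2,n)$.

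There are at most $2^n$ chains from $0$ to $n$. Each has at most $n$ steps, whose costs are independent. Taking $\theta=1+\log(2a)$ in \eqref{e:tau}, we get $\E e^{-\psi(\theta)T(0,n)}\le(2ae^{-\theta})^n=e^{-n}$. Thus $\P(\psi(\theta)T(0,n)\le n/2)\le e^{-n/2}$, and so $\mu>0$.
\end{proof}

We set $v:=1/\mu$.

\section{Proof of the large deviations principle}\label{s:ldp}

For real $t>0$ and $y\ge0$, let
\[
p(t,y):=\P\big(T(0,\ceil y)\le t\big).
\]
This is positive, nondecreasing in $t$ and nonincreasing in $y$.

\begin{prop}\label{p:rate}
For every $b\ge0$, the limit $I(b):=-\lim_{t\to\infty}t^{-1}\log p(t,bt)$ exists and is finite, and
\begin{equation}\label{e:allt}
p(t,bt)\le e^{-tI(b)}\qquad\text{for every }t>0.
\end{equation}
The function $I$ is nondecreasing and convex, and $I(0)=0$. In particular,
\begin{equation}\label{e:slope}
I(c)\ge\frac cb\,I(b)\qquad\text{for }0<b\le c.
\end{equation}
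\end{prop}

\begin{proof}
Since $\ceil{y+z}\le\ceil y+\ceil z$, Lemma~\ref{l:basic}(i) and independence give
\begin{equation}\label{e:super}
p(s+t,y+z)\ge p(s,y)\,p(t,z).
\end{equation}
Fix $s>0$, and write $t\ge s$ as $t=ks+u$ with $k$ an integer and $s\le u<2s$. Then $p(t,bt)\ge p(s,bs)^k\,p(s,2bs)$, so
\[
\liminf_{t\to\infty}t^{-1}\log p(t,bt)\ge s^{-1}\log p(s,bs).
\]
Hence the limit exists and equals the supremum over $s$ of the right side. This proves finiteness and \eqref{e:allt}. For $0<\alpha<1$, \eqref{e:super} gives
\[
p\big(t,(\alpha b+(1-\alpha)c)t\big)\ge p(\alpha t,b\alpha t)\,p\big((1-\alpha)t,c(1-\alpha)t\big),
\]
so $I$ is convex. The remaining claims are immediate.
\end{proof}

The next two propositions are proved in Sections~\ref{s:speedup} and~\ref{s:slowdown} respectively.

\begin{prop}\label{p:speedup}
For every $\beta\in(0,\mu)$ there is an integer $m\ge1$ such that
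\[
\E e^{-T(0,n)/m}\le e^{\beta-\beta n/m}\qquad\text{for all }n\ge0.
\]
\end{prop}

\begin{prop}\label{p:slowdown}
For every $b\in(0,v)$ and all large $t$,
\[
\P\big(|r_t-bt|\le t^{2/3}\big)\ge\tfrac12\exp\big(-a\,t^{2/3}\log t\big).
\]
\end{prop}

\begin{coroll}\label{c:shape}
The function $I$ is continuous, vanishes on $[0,v]$, and is positive and strictly increasing on $(v,\infty)$.
\end{coroll}

\begin{proof}
If $b<v$, then $p(t,bt)\to1$ by Lemma~\ref{l:lln}, so $I(b)=0$. A finite convex function is continuous on $(0,\infty)$, so $I$ is continuous on $[0,\infty)$ and $I(v)=0$. If $b>v$, choose $\beta\in(1/b,\mu)$. Proposition~\ref{p:speedup} and Markov's inequality give $p(t,bt)\le e^{\beta-(\beta b-1)t/m}$, so $I(b)\ge(\beta b-1)/m>0$. Strict monotonicity now follows from \eqref{e:slope}.
\end{proof}

\begin{prop}\label{p:tail}
For every $b\ge0$, we have $\lim_{t\to\infty}t^{-1}\log\P(r_t\ge bt)=-I(b)$.
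\end{prop}

\begin{proof}
We may assume $b>0$. Let $k:=\ceil b$. For $t>1$, Lemma~\ref{l:basic}(ii) with $n=k+\ceil{b(t-1)}\ge bt$ and independence give
\[
\P(r_t\ge bt)\ge\P(H(k)\le1)\;p\big(t-1,b(t-1)\big).
\]
The first factor is positive because $\eta$ is not identically zero. This proves the lower bound.

The upper bound is trivial if $I(b)=0$. Otherwise let $\theta:=I(b)/b>0$. By \eqref{e:allt} and \eqref{e:slope}, $p(t,y)\le e^{-tI(y/t)}\le e^{-\theta y}$ for every $y\ge bt$. Lemma~\ref{l:basic}(iii) then gives
\[
\P(r_t\ge bt)\le\sum_{x\le0}\eta(x)\,p(t,bt-x)\le\sum_{x\le0}\eta(x)\,e^{-\theta(bt-x)}=f_\theta\,e^{-tI(b)},
\]
and $f_\theta<\infty$ by \textbf{(G)}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:ldp}]
The properties of $I$ are contained in Proposition~\ref{p:rate} and Corollary~\ref{c:shape}.

Since $H(n)\le H(1)+T(1,n)$, Lemma~\ref{l:lln} gives $\liminf r_t/t\ge v$ almost surely. For $b>v$, the probabilities $\P(r_k\ge bk)$ are summable over integers $k$ by Proposition~\ref{p:tail}. The Borel--Cantelli lemma and the monotonicity of $r_t$ give $\limsup r_t/t\le v$ almost surely.

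If $F$ is closed and nonempty, let $b:=\min F$. Then $\inf_FI=I(b)$ and $\P(r_t/t\in F)\le\P(r_t\ge bt)$, so the upper bound follows from Proposition~\ref{p:tail}.

Let $O$ be open. If $O$ meets $[0,v]$, it contains a neighbourhood of some $b\in(0,v)$, and Proposition~\ref{p:slowdown} gives $t^{-1}\log\P(r_t/t\in O)\to0$. Otherwise, given $b\in O$, choose $c>b$ with $[b,c)\subset O$. Since $I(c)>I(b)$, Proposition~\ref{p:tail} gives
\[
\P(r_t/t\in O)\ge\P(r_t\ge bt)-\P(r_t\ge ct)=e^{-tI(b)+o(t)}.
\]
As $b\in O$ is arbitrary, the lower bound follows.
\end{proof}

\section{The speedup estimate}\label{s:speedup}

The following pathwise inequality is a partial converse to subadditivity.

\begin{lemma}\label{l:cut}
Let $n\ge1$ and $1\le\ell\le m$ be integers. Then either
\begin{equation}\label{e:short}
T(0,n+m)\ge T(0,n)+\big[T(n,n+m)-T(n,n+\ell)\big],
\end{equation}
or there is $x\in\{0,\dots,n-1\}$ such that
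\begin{equation}\label{e:long}
T(0,n+m)\ge T(0,x)+\tau(x,n+\ell).
\end{equation}
\end{lemma}

\begin{proof}
A best chain from $0$ to $n+m$ has a step $(x,y)$ with $x<n\le y$, and
\[
T(0,n+m)=T(0,x)+\tau(x,y)+T(y,n+m).
\]
If $y>n+\ell$, then $\tau(x,y)\ge\tau(x,n+\ell)$, which gives \eqref{e:long}. If $y\le n+\ell$, Lemma~\ref{l:basic}(i) gives $T(0,x)+\tau(x,y)\ge T(0,y)\ge T(0,n)$ and
\[
T(y,n+m)\ge T(n,n+m)-T(n,y)\ge T(n,n+m)-T(n,n+\ell).
\]
Adding these two bounds gives \eqref{e:short}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:speedup}]
For an integer $m\ge1$, let $\ell:=\floor{m^{2/3}}$, and define $\theta>0$ by $\psi(\theta)=1/m$. Then $\theta\sim m^{-1/2}$, and we only consider $m$ so large that $\theta>\beta/m$. Put
\[
Z_n:=\E e^{-T(0,n)/m},\qquad q_m:=\E e^{-[T(0,m)-T(0,\ell)]/m}.
\]
In each of \eqref{e:short} and \eqref{e:long}, the two summands on the right depend on disjoint sets of walks, so they are independent. Lemma~\ref{l:cut} and \eqref{e:tau} therefore give, for $n\ge1$,
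\[
Z_{n+m}\le q_mZ_n+a\sum_{x=0}^{n-1}e^{-\theta(n+\ell-x)}Z_x.
\]
Let $z_n:=e^{\beta n/m}Z_n$. We multiply by $e^{\beta(n+m)/m}$ and use $\sum_{j\ge1}e^{-uj}\le1/u$ with $u=\theta-\beta/m$ to get
\begin{equation}\label{e:rec}
z_{n+m}\le\rho_m\max_{0\le x\le n}z_x,
\qquad\text{where}\quad
\rho_m:=e^\beta\Big(q_m+\frac{a\,e^{-\theta\ell}}{\theta-\beta/m}\Big).
\end{equation}

Now let $m\to\infty$. The variable $[T(0,m)-T(0,\ell)]/m$ is nonnegative, and tends to $\mu$ almost surely by Lemma~\ref{l:lln}. So $q_m\to e^{-\mu}$ by bounded convergence. The fraction in \eqref{e:rec} tends to $0$, since $\theta\ell\sim m^{1/6}$ and $\theta-\beta/m\sim m^{-1/2}$. Hence $\rho_m\to e^{\beta-\mu}<1$.

Fix $m$ with $\rho_m\le1$. For $0\le n\le m$ we have $z_n\le e^\beta$, because $Z_n\le1$. By \eqref{e:rec} and induction, $z_n\le e^\beta$ for every $n$, as claimed.
\end{proof}

\section{The slowdown estimate}\label{s:slowdown}

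We let the front run freely up to $bt$, and stop it there with a barrier of width $t^{2/3}$.

\begin{proof}[Proof of Proposition~\ref{p:slowdown}]
For large $t$, let $n:=\floor{bt}$ and $\ell:=\floor{t^{2/3}}$, and consider the events
\begin{align*}
A_t&:=\{H(n)\le t\},\\
B_t&:=\{\sigma_{x,i}(n+\ell)>t\text{ for every particle $(x,i)$ with }x<n\},\\
C_t&:=\{\sigma_{x,i}(x+1)>t\text{ for every particle $(x,i)$ with }n\le x<n+\ell\}.
\end{align*}
On $B_t\cap C_t$, every particle with $x<n+\ell$ has $\sigma_{x,i}(n+\ell)>t$, so $H(n+\ell)>t$ by \eqref{e:H}. Thus $n\le r_t<n+\ell$ on $A_t\cap B_t\cap C_t$. The event $A_t\cap B_t$ depends only on the walks attached to sites $x<n$, so it is independent of $C_t$. Hence
\[
\P\big(|r_t-bt|\le t^{2/3}\big)\ge\P(A_t\cap B_t)\,\P(\sigma_1>t)^{a\ell}.
\]
By \eqref{e:rw2}, $\P(\sigma_1>t)\ge1/t$ for large $t$. It remains to check that $\P(A_t)$ and $\P(B_t)$ tend to $1$.

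For $A_t$, this follows from $H(n)\le H(1)+T(1,n)$, Lemma~\ref{l:lln} and $b\mu<1$. For $B_t$, fix $\theta>0$ so small that $\psi(\theta)<\theta b$. We apply \eqref{e:rw1} with parameter $\theta$ to the particles with $x\le0$, and with parameter $t^{-1/2}$ to those with $1\le x<n$. This gives
\[
\P(B_t^c)\le f_\theta\,e^{\psi(\theta)t-\theta n}+an\exp\big(t\,\psi(t^{-1/2})-\ell\,t^{-1/2}\big).
\]
The first term tends to $0$ by \textbf{(G)} and the choice of $\theta$. The second is $O(te^{-t^{1/6}})$, because $t\,\psi(t^{-1/2})\to1$.
\end{proof}

\end{document}
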